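\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Real}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The sharp range of indices for the Dirichlet problem for higher order
elliptic equations in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the pairs $(s,p)$ for which the Dirichlet problem with Besov data
is well-posed in every Lipschitz domain for every Hermitian elliptic system of
order $2m\ge4$ with coefficients in VMO. They form an explicit parallelogram.
Outside it, well-posedness fails already for a single equation with real
constant coefficients, in any prescribed domain with a re-entrant vertex. The
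same examples show that Shen's exponent $2(n-1)/(n-3)$ for $L_p$ data is optimal
for single equations of every order $2m\ge4$ in every dimension $n\ge4$. The
operators used in high dimensions are elliptic regularizations of the square of
the wave operator.
\end{abstract}

\section{Introduction}

\subsection{Formulation of the main result}

Maz'ya, Mitrea and Shaposhnikova \cite{MMS} solved the Dirichlet problem for
higher order systems with Besov data when the coefficients and the unit normal
are close to VMO. Their Question~I asks what remains true without any condition
on the normal: for which indices is the problem well-posed in an arbitrary
Lipschitz domain? We answer this question for Hermitian operators of order at
least four.

Let $\Omega\subset\RR^n$, $n\ge2$, be a bounded Lipschitz domain, let
$D=-i\nabla$, and consider
\begin{equation}\label{op}
\cL U=\sum_{|\alpha|=|\beta|=m}D^\alpha\big(A_{\alpha\beta}(X)D^\beta U\big),
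\end{equation}
where the $A_{\alpha\beta}$ are bounded complex $l\times l$ matrices. We assume
that, for some $\kappa>0$,
\begin{equation}\label{coer}
\Real\int_\Omega\sum_{\alpha,\beta}\langle A_{\alpha\beta}D^\beta V,D^\alpha V\rangle\,dX
\ge\kappa\|\nabla^mV\|^2_{L_2(\Omega)},\qquad V\in C_0^\infty(\Omega).
\end{equation}
We call $\cL$ \emph{Hermitian} if the matrix
$\sum A_{\alpha\beta}(X)\xi^{\alpha+\beta}$ is Hermitian for almost all $X$ and
all $\xi\in\RR^n$. The simplest example is a \emph{real elliptic operator}, by
which we mean a scalar operator $P(D)$ whose symbol is a homogeneous polynomial
of degree $2m$, positive on $\RR^n\setminus\{0\}$.

Given $1<p<\infty$ and $0<s<1$, put $a=1-s-1/p$ and
$\rho(X)=\operatorname{dist}(X,\partial\Omega)$. The space $W^{m,a}_p(\Omega)$
consists of the functions with $\rho^a\nabla^mU\in L_p(\Omega)$. The closure of
$C_0^\infty(\Omega)$ in it is $V^{m,a}_p(\Omega)$, and $V_p^{-m,a}(\Omega)$ is
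the dual of $V^{m,-a}_{p'}(\Omega)$. By \cite[\S7]{MMS}, the map
$U\mapsto\{\partial^kU/\partial\nu^k\}_{k\le m-1}$ sends $W^{m,a}_p(\Omega)$
onto a Besov-type space $\dot W^{m-1+s}_p(\partial\Omega)$, has a bounded right
inverse, and has kernel $V^{m,a}_p(\Omega)$. We say that the problem
\begin{equation}\label{dir}
\cL U=F\ \text{ in }\Omega,\qquad
\frac{\partial^kU}{\partial\nu^k}=g_k\ \text{ on }\partial\Omega,\quad 0\le k\le m-1,
\end{equation}
is \emph{well-posed for $(s,p)$} if it has a unique solution in
$W^{m,a}_p(\Omega)$ for all $F\in V^{-m,a}_p(\Omega)$ and
$g\in\dot W^{m-1+s}_p(\partial\Omega)$. Equivalently,
\begin{equation}\label{iso}
\cL:V^{m,a}_p(\Omega)\longrightarrow V^{-m,a}_p(\Omega)\quad\text{is an isomorphism.}
\end{equation}

A boundary point is a \emph{re-entrant vertex} if, near it,
$\RR^n\setminus\Omega$ coincides with a closed cone which, apart from its
vertex, lies in an open half-space bounded by a hyperplane through the vertex.
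The tip of a conical dent is an example, however shallow the dent is. So is the
corner left by removing an octant from a ball.

\begin{theorem}\label{main}
Let $m\ge2$, $n\ge2$, $1<p<\infty$ and $0<s<1$. Fix any bounded Lipschitz domain
$\Omega_0\subset\RR^n$ with a re-entrant vertex. The following are equivalent.
\begin{enumerate}
\item[(i)] The indices satisfy
\begin{equation}\label{range}
(n-1)\Big(\frac1p-\frac12\Big)\le s\le1+(n-1)\Big(\frac1p-\frac12\Big).
\end{equation}
\item[(ii)] Problem \eqref{dir} is well-posed for $(s,p)$ in every bounded
Lipschitz domain $\Omega\subset\RR^n$, for every Hermitian system \eqref{op}
satisfying \eqref{coer} with coefficients in
$L_\infty(\Omega)\cap\mathrm{VMO}(\Omega)$.
\item[(iii)] Problem \eqref{dir} is well-posed for $(s,p)$ in $\Omega_0$ for
every real elliptic operator of order $2m$.
\end{enumerate}
The implication \emph{(i)}$\Rightarrow$\emph{(ii)} also holds for $m=1$.
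\end{theorem}

\subsection{Consequences of the theorem and of its proof}

For $a=0$, condition \eqref{range} becomes $|1/p-1/2|\le1/(2n)$. This is
therefore the exact range for estimates in the usual Sobolev space $W^m_p$.

The proof also settles the problem with $L_p$ data. There one prescribes the
nontangential limits of $\partial^\gamma U$, $|\gamma|\le m-1$, as an element of
the $L_p(\partial\Omega)$-closure of the arrays of smooth functions. One seeks a
solution of $P(D)U=0$ whose nontangential maximal function
$\cN(\nabla^{m-1}U)$ is in $L_p(\partial\Omega)$. Shen \cite{Sh} proved that
this problem is uniquely solvable in every Lipschitz domain if $n\ge4$ and
$2\le p\le2(n-1)/(n-3)$.

\begin{theorem}\label{lp}
Let $m\ge2$, $n\ge4$, $h>0$, and
$\Omega=\{X\in\RR^n:\,|X|<1,\ X_n<h|X'|\}$. For every $p>2(n-1)/(n-3)$ there are
a real elliptic operator $P(D)$ of order $2m$ and $\Phi\in C_0^\infty(\RR^n)$
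such that no solution of $P(D)U=0$ with the Dirichlet data of $\Phi$ has
$\cN(\nabla^{m-1}U)\in L_p(\partial\Omega)$. If $n\ge2m+2$, they can be chosen
so that the variational solution is unbounded.
\end{theorem}

Thus, for $m\ge2$, a single equation with real constant coefficients already
rules out any improvement of Shen's range. This is in contrast with $m=1$, where
such an equation is solvable for all $p\ge2$.

\subsection{Earlier work}

For the Laplacian, the sharp Besov range was found by Jerison and Kenig
\cite{JK}. The bi-Laplacian was studied by Adolfsson and Pipher \cite{AP}, and
unweighted $W^m_p$ estimates for higher order equations by Geng \cite{Ge}. For
$L_p$ data, Pipher and Verchota \cite{PV1}, \cite{Ve} treated real symmetric
systems of any order with $p$ near $2$, and Shen \cite{Sh} extended the range as
stated above. Finding the sharp range is listed as a basic open problem in
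\cite[\S1.3]{MMS}; see also the survey \cite{BM}. In domains with small
oscillation of the normal, $L_p$ data for $\Delta^m$ were recently treated in
\cite{AMMM}.

Shen's range was known to be sharp for $4\le n\le2m+1$ \cite{PV2}, through the
behavior of polyharmonic functions outside thin cones \cite{MNP}. For
$n\ge2m+2$ those examples only exclude $p>2m/(m-1)$, which is larger than
$2(n-1)/(n-3)$. The polyharmonic operator cannot always close this gap: when
$n=2m+2$ it is solvable up to $p=2m/(m-1)$ \cite{Sh}.

Maz'ya and Nazarov \cite{MN} found a real fourth order equation with unbounded
solutions outside a thin cone for $n\ge8$. Their example rests on a change of
sign of the fundamental solution, a phenomenon studied further in \cite{GRS},
and its singularity exponent is a small perturbation of $0$. Li \cite{Li}
recently constructed unbounded polyharmonic functions in general domains of high
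dimension. For Theorems~\ref{main} and~\ref{lp} the exponent must be moved all
the way to $m-(n-1)/2$. This is the edge of the strip which Kozlov and Maz'ya
showed to be free of exponents in Lipschitz graph cones (see \cite{KMR}).

\subsection{Outline of the proof and of the paper}

The main new ingredient is the construction for $n\ge2m+2$. In these dimensions
a ray has zero capacity, so a thin cone is almost invisible to any fixed
operator. We let the operator depend on the cone, taking
\begin{equation}\label{Peps}
P_\varepsilon(\xi',\tau)=\big((|\xi'|^2-\tau^2)^2+\varepsilon^2\tau^4\big)
\big(|\xi'|^2+\tau^2\big)^{m-2},\qquad 0<\varepsilon\le1 .
\end{equation}
As $\varepsilon\to0$, the function $1/P_\varepsilon$ acquires a large mass near
the light cone. Along the time axis this mass acts as a large multiple of
$|D_t|^{n-1-2m}$. When $\varepsilon$ is suitably tied to the aperture of the
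cone, this term dominates the local capacitary term, but only on one mode. The
problem then reduces to the Dirichlet problem for $|D_t|^{n-1-2m}$ on a
half-line. Its classical singular solution $t_+^{(n-1-2m)/2}$ (see \cite{Es})
gives exactly the required exponent.

Section~2 contains this construction, together with a short treatment of the
known case $n\le2m+1$. The sufficiency of \eqref{range} uses established tools:
the estimate of Pipher and Verchota, and freezing of coefficients in the manner
of \cite{CP}. Section~3 derives boundary estimates from them, and Section~4
proves \eqref{iso}. The theorems are proved in Section~5. Throughout,
$A\lesssim B$ means $A\le CB$ with $C$ independent of the functions, points and
scales involved.

\section{Singular solutions outside a cone}

\subsection{Statement of the result}

Write $d=n-1$ and $x=(x',t)\in\RR^d\times\RR$. Let $\Sigma\subset\RR^d$ be a
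compact set with nonempty interior and boundary of measure zero, and put
\[
K(\Sigma)=\{(ty,t):\,y\in\Sigma,\ t\ge0\}.
\]
After a rigid motion, the cone at a re-entrant vertex has this form. A
\emph{solution of degree $\lambda\in\mathbb C$ outside $K$} is a nonzero
function $u\in W^m_{2,loc}(\RR^n\setminus\{0\})$ such that
\[
u(rx)=r^\lambda u(x)\ \ (r>0),\qquad u=0\ \text{ a.e. in }K,\qquad
P(D)u=0\ \text{ in }\RR^n\setminus K .
\]
Set
\[
\lambda_+=m-\frac{n-1}2,\qquad\lambda_-=m-\frac{n+1}2 .
\]

\begin{theorem}\label{cone}
Let $m\ge2$, $n\ge2$ and $\eta>0$. There is a real elliptic operator of order
$2m$ which has solutions $u_+$ and $u_-$ outside $K(\Sigma)$ whose degrees lie
within $\eta$ of $\lambda_+$ and $\lambda_-$, respectively.
\end{theorem}

The class of real elliptic operators is invariant under linear changes of
variables. After a shear we may assume that $0$ is an interior point of
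$\Sigma$. After a dilation in $x'$, it suffices to prove the theorem for
$K(\delta\Sigma)$ with one value of $\delta>0$, which we may take as small as we
wish.

\subsection{Proof of Theorem~\ref{cone} for $n\ge2m+2$}

Put $\sigma=d-2m\ge1$, so that $\lambda_+=-\sigma/2$. In this subsection and in
\S2.4, $\lambda$ ranges over the two discs $|\lambda-\lambda_\pm|\le1/4$, and
$\gamma=\lambda+\sigma$. Thus
\begin{equation}\label{strip}
-1<\Real\gamma<\sigma .
\end{equation}

Let $E$ be the fundamental solution of $P_\varepsilon(D)$ with Fourier transform
$1/P_\varepsilon$. It is even, smooth away from the origin, and homogeneous of
degree $2m-n=-\sigma-1$. Fix an open ball $B\supset\Sigma$ centered at the
origin, and take $\delta$ so small that $|\delta z|\le1/4$ on $2B$. For
$g\in W_2^{-m}(\RR^d)$ supported in $B$, define distributions on $\RR^n$ by
\begin{equation}\label{mu}
\langle\mu_g,\Phi\rangle=\int_0^\infty t^\gamma\,
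\langle g(z),\Phi(\delta tz,t)\rangle\,dt,\qquad
\langle u_g,\Phi\rangle=\langle\mu_g,E*\Phi\rangle,
\end{equation}
where $\Phi\in C_0^\infty(\RR^n)$. The derivatives of order $j$ of $E*\Phi$ are
$O((1+|x|)^{-\sigma-1-j})$. Hence, by \eqref{strip}, both expressions converge
and depend continuously on $g$. The distribution $u_g=E*\mu_g$ is homogeneous of
degree $\lambda$ and satisfies $P_\varepsilon(D)u_g=\mu_g$. If $g$ is supported
in $\Sigma$, then $\mu_g$ is supported in $K(\delta\Sigma)$. We shall choose
$\varepsilon$, $\lambda$ and $g$ so that $u_g$ vanishes in this cone.

Fix an even function $\chi$, smooth on $\RR^n\setminus\{0\}$ and homogeneous of
degree $0$, with $0\le\chi\le1$ and
\[
\chi=1\ \text{ for }|\xi'|\le\tfrac32|\tau|,\qquad
\chi=0\ \text{ for }|\xi'|\ge2|\tau| .
\]
The number
\[
M_\varepsilon=(2\pi)^{-d}\int_{\RR^d}\frac{\chi(\theta,1)}{P_\varepsilon(\theta,1)}\,d\theta
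\]
depends continuously on $\varepsilon\in(0,1]$. It tends to infinity as
$\varepsilon\to0$, because $P_0(\theta,1)$ vanishes to second order on the
sphere $|\theta|=1$. For all small $\delta$ we may therefore choose
$\varepsilon=\varepsilon(\delta)$ so that
\begin{equation}\label{tune}
\delta^\sigma M_\varepsilon=\delta^{-1/2}.
\end{equation}
Let $R$ be the Riesz potential on $\RR^d$ with symbol $|\xi'|^{-2m}$, and set
\begin{equation}\label{Lam}
\Lambda(\lambda)=\frac1\pi\,\Gamma(\lambda+\sigma+1)\,\Gamma(-\lambda)\,
\sin\pi(\lambda_+-\lambda).
\end{equation}
This function is holomorphic near our two discs and has simple zeros at
$\lambda_+$ and $\lambda_-$.

\begin{lemma}\label{expansion}
Assume \eqref{tune}. For small $\delta$ and all $g\in C_0^\infty(B)$,
\begin{equation}\label{exp}
\delta^\sigma u_g(\delta z,1)=Rg(z)+\delta^{-1/2}\Lambda(\lambda)\langle g,1\rangle
+S_\delta(\lambda)g(z),\qquad z\in B,
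\end{equation}
where $S_\delta(\lambda)$ is linear in $g$, holomorphic in $\lambda$, and
\[
\|S_\delta(\lambda)g\|_{W^m_2(B)}\le C\delta^{1/2}\|g\|_{W_2^{-m}(\RR^d)}
\]
with $C$ independent of $\delta$ and $\lambda$.
\end{lemma}

We prove the lemma in \S2.4 and first finish the argument. Let $H$ be the space
of all $g\in W_2^{-m}(\RR^d)$ supported in $\Sigma$, with the inner product
\[
(g,h)=\langle Rg,\bar h\rangle
=(2\pi)^{-d}\int|\xi'|^{-2m}\,\hat g\,\overline{\hat h}\,d\xi' .
\]
Since $d>2m$ and $\Sigma$ is compact, the corresponding norm is equivalent to
that of $W_2^{-m}$. By mollification, \eqref{exp} extends to $g\in H$. In
particular, by homogeneity, $u_g$ is locally in $W^m_2$ in the open cone over
$\delta B$. Outside $K(\delta\Sigma)$ it is smooth, by ellipticity. So
$u_g\in W^m_{2,loc}(\RR^n\setminus\{0\})$.

Define $e\in H$ by $(g,e)=\langle g,1\rangle$. As $\Sigma$ has interior points,
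$e\ne0$. Pairing \eqref{exp} with $\bar h$, where $h\in H$, gives
\begin{equation}\label{form}
\delta^\sigma\langle u_g(\delta\,\cdot,1),\bar h\rangle=
\Big((I+\tilde S_\delta(\lambda))g+\delta^{-1/2}\Lambda(\lambda)(g,e)e,\ h\Big).
\end{equation}
Here $\tilde S_\delta(\lambda)$ is a holomorphic family of operators on $H$ of
norm $O(\delta^{1/2})$. Take $g=(I+\tilde S_\delta(\lambda))^{-1}e\ne0$. Then
\eqref{form} vanishes for every $h$ provided that
\begin{equation}\label{char}
\delta^{1/2}+\Lambda(\lambda)\,\big((I+\tilde S_\delta(\lambda))^{-1}e,\,e\big)=0 .
\end{equation}
As $\delta\to0$, the left-hand side converges uniformly on the two discs to
$\|e\|^2\Lambda(\lambda)$. By Hurwitz's theorem, for small $\delta$ equation
\eqref{char} has a root within $\eta$ of each of $\lambda_+$ and $\lambda_-$.

For such a root, $u_g(\delta z,1)=0$ for almost all $z\in\Sigma$, so $u_g=0$
a.e. in $K(\delta\Sigma)$. Finally, $u_g$ is not the zero function on
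$\RR^n\setminus\{0\}$, since $P_\varepsilon(D)u_g=\mu_g$ does not vanish there.
\hfill$\Box$

\subsection{Proof of Theorem~\ref{cone} for $n\le2m+1$}

Here $(-\Delta)^m$ suffices, as in \cite{MNP}, \cite{PV2}. We give a short proof
for completeness. On the unit sphere $S$ we have
$\Delta^m(r^\lambda\varphi)=r^{\lambda-2m}\mathfrak A(\lambda)\varphi$, where
\[
\mathfrak A(\lambda)=\prod_{j=0}^{m-1}
\big(\Delta_S+(\lambda-2j)(\lambda-2j+n-2)\big)=\mathfrak A(2m-n-\lambda).
\]
Since $2m-n-\lambda_+=\lambda_-$, it is enough to construct $u_+$.

With respect to the inner product $\langle(1-\Delta_S)^m\varphi,\psi\rangle$ on
$W^m_2(S)$, the form of $(-1)^m\mathfrak A(\lambda)$ is represented by
$I+C(\lambda)$, where $C(\lambda)$ is compact and polynomial in $\lambda$. For
$\lambda=m-n/2+i$ the form is coercive, because its eigenvalue on spherical
harmonics of degree $\ell$ is $\prod_j\big(1+(m-n/2-2j-\ell)^2\big)$.

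For $\delta\ge0$ let $\Pi_\delta$ be the orthogonal projection onto the closure
of $C_0^\infty(S\setminus K(\delta\Sigma))$. For $\delta=0$ only the point $e_n$
is removed. Then $\Pi_\delta\to\Pi_0$ strongly. Hence
$T_\delta(\lambda)=I+\Pi_\delta C(\lambda)\Pi_\delta$ converges to
$T_0(\lambda)$ in norm, locally uniformly in $\lambda$. By the analytic Fredholm
theorem, $T_0$ is invertible off a discrete set.

We claim that $T_0(\lambda_+)$ is not invertible. There are two cases.

If $d$ is even, put $k=m-d/2$ and $u=x_1^k$. This polynomial is polyharmonic of
degree $\lambda_+$. It vanishes to order $k$ at $e_n$, and a logarithmic cut-off
shows that $u|_S$ lies in the range of $\Pi_0$.

If $d$ is odd, put $k=m-(d+1)/2$ and
\[
u=Y(x')\,w,\qquad w=(|x|-t)^{1/2}
=\frac1{\pi\sqrt2}\int_0^\infty r^{-1/2}\log\frac{|x-re_n|}{r}\,dr .
\]
For $d=1$ take $Y=x_1^{m-1}$. Then $w$ is harmonic off the ray
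$\{re_n:r\ge0\}$, so $\Delta^mu=0$ there. For $d\ge3$ take
$Y=\Real(x_1+ix_2)^k$. Then $\Delta(Yw)=Y\Delta_*w$, where $\Delta_*$ is the
Laplacian on axially symmetric functions in dimension $d+2k+1=2m$. The logarithm
is the fundamental solution of $\Delta^m$ in $\RR^{2m}$, so again $\Delta^mu=0$
off the ray. In both cases $u$ has degree $\lambda_+$, and
$|\nabla^ju|\lesssim|x'|^{k+1-j}$ near $e_n$. As $2(k+1-m)+d=1>0$, an ordinary
cut-off shows that $u|_S$ lies in the range of $\Pi_0$. The claim follows.

Now take a small circle about $\lambda_+$ on which $T_0$ is invertible. Suppose
that $T_\delta$ were invertible everywhere inside it for a sequence
$\delta\to0$. By the maximum principle, $T_\delta(\lambda_+)^{-1}$ would stay
bounded, and $T_0(\lambda_+)$ would be invertible. Hence, for small $\delta$,
$T_\delta(\lambda)\varphi=0$ for some $\lambda$ inside the circle and some
$\varphi\ne0$. The function $u_+=r^\lambda\varphi$ has the required properties.
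\hfill$\Box$

\subsection{Proof of Lemma~\ref{expansion}}

Split $E=E_1+E_2$, where $\hat E_1=(1-\chi)/P_\varepsilon$ and
$\hat E_2=\chi/P_\varepsilon$.

\medskip\noindent\emph{Step I: the contribution of $E_1$.}
The support of $1-\chi$ stays away from the light cone. Hence, uniformly in
$\varepsilon$,
\begin{equation}\label{E1}
|\partial^\alpha E_1(x)|\le C_\alpha|x|^{-\sigma-1-|\alpha|}.
\end{equation}
Substituting $t=1-r$ in \eqref{mu}, we obtain
\[
(E_1*\mu_g)(\delta z,1)=\int(k_0+k_1)\big(\delta z',\delta(z-z')\big)\,g(z')\,dz',
\]
where, for $|y|\le1/4$,
\[
k_0(y,w)=\int_\RR E_1(w+ry,r)\,dr,\qquad
k_1(y,w)=\int_\RR\big[(1-r)_+^\gamma-1\big]E_1(w+ry,r)\,dr .
\]

The kernel $k_0$ is homogeneous of degree $-\sigma$ in $w$. Its Fourier
transform in $w$ is
\[
\hat E_1(\xi',-\xi'\cdot y)=1/P_\varepsilon(\xi',-\xi'\cdot y).
\]
For complex $\zeta$ with $|\zeta|\le|\xi'|/4$ we have
$|P_\varepsilon(\xi',\zeta)|\gtrsim|\xi'|^{2m}$. Cauchy's estimates therefore
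give, for small $y$,
\[
\frac1{P_\varepsilon(\xi',-\xi'\cdot y)}=|\xi'|^{-2m}+\sum_{\beta\ne0}y^\beta p_\beta(\xi'),
\qquad|p_\beta(\xi')|\le C^{|\beta|}|\xi'|^{-2m}.
\]
After multiplication by $\delta^\sigma$, the contribution of $k_0$ is thus
\[
Rg+\sum_{\beta\ne0}\delta^{|\beta|}p_\beta(D)(z^\beta g).
\]
Since $|\xi'|^{-2m}$ is locally integrable and $g$ is supported in $B$, the term
with index $\beta$ has $W^m_2(B)$-norm at most
$(C\delta)^{|\beta|}\|g\|_{W_2^{-m}}$. The sum is $O(\delta)\|g\|_{W_2^{-m}}$.

For $k_1$, note that $|(w+ry,r)|\gtrsim|w|+|r|$ and that each derivative in $y$
produces one factor $r$. The bracket is $O(|r|)$ for $|r|\le1/2$. The integral
over $|r|>1/2$ is bounded, with all its derivatives, by \eqref{strip} and
\eqref{E1}. Since $\sigma\ge1$, for $|w|\le1$ we get
\[
|\partial_w^\alpha\partial_y^\beta k_1(y,w)|\lesssim
1+\int_0^{1/2}\frac{r\,dr}{(|w|+r)^{\sigma+1+|\alpha|}}
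\lesssim|w|^{1/2-\sigma-|\alpha|}.
\]
Consequently, for $z,z'\in2B$, all derivatives of order at most $2m$ of
$\delta^\sigma k_1(\delta z',\delta(z-z'))$ are bounded by
\[
C\delta^{1/2}|z-z'|^{1/2-d},
\]
which is an integrable kernel. Write
$g=\sum_{|\alpha|\le m}\partial^\alpha g_\alpha$ with $g_\alpha$ supported in
$2B$ and $\|g_\alpha\|_{L_2}\lesssim\|g\|_{W_2^{-m}}$. Integration by parts and
Young's inequality show that the contribution of $k_1$ has $W^m_2(B)$-norm
$O(\delta^{1/2})\|g\|_{W_2^{-m}}$.

\medskip\noindent\emph{Step II: the contribution of $E_2$.}
On the support of $\chi$ use the coordinates $\xi=\tau(\theta,1)$, with
$\tau\in\RR$ and $|\theta|\le2$. Then $d\xi=|\tau|^d\,d\tau\,d\theta$. For
$f\in C_0^\infty(\RR^n)$ this yields the plane wave formula
\begin{equation}\label{pw}
(E_2*f)(x',t)=M_\varepsilon\int\big(|D|^\sigma f_\theta\big)(t+\theta\cdot x')\,d\pi(\theta).
\end{equation}
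Here $f_\theta(r)=\int f(x',r-\theta\cdot x')\,dx'$, and $\pi$ is the
probability measure proportional to
$\chi(\theta,1)P_\varepsilon(\theta,1)^{-1}d\theta$.

Formula \eqref{pw} remains valid for $f=\mu_g$ at the points $(\delta z,1)$,
$z\in B$. To see this, split $\mu_g$ by a smooth dyadic partition of unity in
$t$. On either side of \eqref{pw}, the piece with $t\sim2^j$ contributes
$O(2^{j(\Real\gamma+1)})$ as $j\to-\infty$ and $O(2^{j(\Real\gamma-\sigma)})$ as
$j\to+\infty$. Both series converge by \eqref{strip}.

From \eqref{mu},
\[
(\mu_g)_\theta(r)=r_+^\gamma\int g(z')(1+\delta\theta\cdot z')^{-\gamma-1}\,dz' .
\]
The Fourier transform of $r_+^\gamma$ is
$\Gamma(\gamma+1)|\tau|^{-\gamma-1}e^{-i\pi(\gamma+1)\operatorname{sgn}\tau/2}$.
Multiplying by $|\tau|^\sigma$ and inverting, we find for $r>0$ that
\[
|D|^\sigma r_+^\gamma=\frac{\Gamma(\gamma+1)\Gamma(\sigma-\gamma)}\pi
\cos\Big(\frac{\pi(\sigma-\gamma)}2-\frac{\pi(\gamma+1)}2\Big)r^{\gamma-\sigma}
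=\Lambda(\lambda)\,r^\lambda .
\]
Using \eqref{tune}, we arrive at
\[
\delta^\sigma(E_2*\mu_g)(\delta z,1)=\delta^{-1/2}\Lambda(\lambda)\int q(z,z')g(z')\,dz',
\]
where
\[
q(z,z')=\int(1+\delta\theta\cdot z)^\lambda(1+\delta\theta\cdot z')^{-\gamma-1}\,d\pi(\theta).
\]
Since $\pi$ is a probability measure on $\{|\theta|\le2\}$, we have
$\|q-1\|_{C^{2m}(2B\times2B)}\lesssim\delta$, uniformly in $\varepsilon$. The
constant $1$ gives the second term in \eqref{exp}. The difference $q-1$
contributes $O(\delta^{1/2})\|g\|_{W_2^{-m}}$ in $W_2^m(B)$.

All the kernels above are holomorphic in $\lambda$, and the bounds are uniform.
This proves the lemma. \hfill$\Box$

\section{Boundary estimates for null-solutions}

In this section and the next, $m\ge1$, $\Omega$ is a bounded Lipschitz domain,
and $\cL$ is as in Theorem~\ref{main}(ii). The adjoint $\cL^*$ satisfies the
same hypotheses.

\subsection{Background}

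A \emph{null-solution in an open set $O$} is a function
$u\in W_2^m(\Omega\cap O)$ which solves $\cL u=0$ in $\Omega\cap O$ and whose
extension by zero is in $W^m_{2,loc}(O)$. For $x,y\in\partial\Omega$ we write
\[
\Delta(x,r)=\partial\Omega\cap B(x,r),\qquad
e_u(y,h)=\Big(h^{-n}\int_{\Omega\cap B(y,h)}|\nabla^mu|^2\Big)^{1/2}.
\]
Surface measure is denoted by $dS$. We use three known results.

\medskip\noindent(A) \emph{Meyers' estimate} (see \cite{Ba}). There is $q_1>2$
such that every null-solution in $B(x,2r)$, $x\in\partial\Omega$, satisfies
\[
\Big(r^{-n}\int_{\Omega\cap B(x,r)}|\nabla^mu|^{q_1}\Big)^{1/q_1}\lesssim e_u(x,2r).
\]

\noindent(B) \emph{Interior regularity} (\cite[\S6.2]{MMS}, \cite{DK}). Let
$2\le p<\infty$, and let $Q$ be a cube of side $\ell$ with $2Q\subset\Omega$. If
$u\in W^m_2(2Q)$ and $\cL u=\sum_{|\alpha|=m}D^\alpha F_\alpha$ in $2Q$, then
\[
\|\nabla^mu\|_{L_p(Q)}\lesssim\|F\|_{L_p(2Q)}+\ell^{n/p-n/2}\|\nabla^mu\|_{L_2(2Q)} .
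\]

\noindent(C) \emph{The regularity problem} (\cite{PV1}, \cite{Ve}). Let $L$ be a
real symmetric strongly elliptic system of order $2m$ with constant
coefficients, and let $Z$ be a bounded Lipschitz domain. For $q$ near $2$, every
array $f=\{f_\gamma\}_{|\gamma|\le m-1}$ in the $W^1_q(\partial Z)$-closure of
the smooth arrays is the Dirichlet datum of a solution of $Lv=0$ with
\[
\|\cN(\nabla^mv)\|_{L_q(\partial Z)}\lesssim
\sum_{|\gamma|=m-1}\|\nabla_{\rm tan}f_\gamma\|_{L_q(\partial Z)} .
\]
The constant and the range of $q$ depend only on $n$, $m$, $l$, the ellipticity
and the Lipschitz character of $Z$. Separating real and imaginary parts extends
(C) to Hermitian systems.

\subsection{Constant coefficients}

\begin{lemma}\label{const}
There are $q>2$ and $C_0,r_0>0$ with the following property. Put
\begin{equation}\label{theta}
\vartheta_p=(n-1)\max\{0,\ 1/q-1/p\}.
\end{equation}
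Let $x\in\partial\Omega$ and $0<h\le r\le r_0$. If $v$ is a null-solution in
$B(x,C_0r)$ of a Hermitian system with constant coefficients, then, for
$1<p<\infty$,
\begin{equation}\label{decay0}
\Big(r^{1-n}\int_{\Delta(x,r)}e_v(y,h)^p\,dS_y\Big)^{1/p}
\lesssim(r/h)^{\vartheta_p}\,e_v(x,C_0r).
\end{equation}
The constants depend on the system only through $m$, $l$ and its ellipticity.
\end{lemma}

\begin{proof}
Choose $q\in(2,q_1]$ admissible in (C), and rescale so that $r=1$. In suitable
coordinates centered at $x$, the domain lies above the graph of a Lipschitz
function $\varphi$. Consider
\[
Z_\tau=\{|X'|<\tau,\ \varphi(X')<X_n<\varphi(X')+\tau\},\qquad\tau_0<\tau<2\tau_0,
\]
where $\tau_0$ is a large constant and $C_0\gg\tau_0$.

Translate the zero extension of $v$ upward and mollify it. By (A), this gives
smooth functions which vanish near the graph and converge to $v$ in
$W^m_q(Z_{2\tau_0})$. By Fubini's theorem we can choose $\tau$ so that a
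subsequence converges, with its derivatives up to order $m$, in
$L_q(\partial Z_\tau\cap\Omega)$, and so that
\[
\|\nabla^mv\|_{L_q(\partial Z_\tau\cap\Omega)}\lesssim e_v(x,C_0).
\]
The Dirichlet datum of $v$ on $\partial Z_\tau$ is then admissible in (C). The
solution given by (C) belongs to $W^m_2(Z_\tau)$, so it equals $v$. Hence
$\|\cN(\nabla^mv)\|_{L_q(\partial Z_\tau)}\lesssim e_v(x,C_0)$.

For $y\in\Delta(x,2)$ and $h\le2$, integration along vertical segments gives
\[
e_v(y,h)^2\lesssim h^{1-n}\int_{\Delta(y,Ch)}\cN(\nabla^mv)^2\,dS .
\]
H\"older's inequality and Fubini's theorem yield \eqref{decay0} for $p\le q$.
H\"older's inequality also gives $e_v(y,h)\lesssim h^{-(n-1)/q}e_v(x,C_0)$. For
$p>q$, combine these two bounds using
$\int e_v^p\le(\sup e_v)^{p-q}\int e_v^q$.
\end{proof}

\subsection{Coefficients in VMO}

\begin{lemma}\label{vmo}
Let $1<p<\infty$ and $\epsilon>0$. There is $r_1>0$ such that, for
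$x\in\partial\Omega$ and $0<h\le r\le r_1$, every null-solution $u$ of $\cL$ in
$B(x,5r)$ satisfies
\[
\Big(r^{1-n}\int_{\Delta(x,r)}e_u(y,h)^p\,dS_y\Big)^{1/p}
\lesssim(r/h)^{\vartheta_p+\epsilon}\,e_u(x,5r).
\]
\end{lemma}

\begin{proof}
Let $u$ be a null-solution in $B(z,\varrho)$, where $z\in\partial\Omega$, and
put $G=\Omega\cap B(z,\varrho/2)$. Let $L$ be the operator whose coefficients
$\bar A$ are the means over $G$ of the coefficients $A$ of $\cL$. Testing
\eqref{coer} with rapidly oscillating functions shows that the symbol of $\cL$
is uniformly positive almost everywhere. So $L$ is Hermitian and strongly
elliptic, with uniform constants.

Let $v\in u+\mathring W^m_2(G)$ solve $Lv=0$. By the energy estimate, H\"older's
inequality and (A),
\[
e_{u-v}(z,\varrho/2)\lesssim\varrho^{-n/2}\|(A-\bar A)\nabla^mu\|_{L_2(G)}
\lesssim\omega(\varrho)\,e_u(z,\varrho).
\]
Here $\omega(\varrho)\to0$ as $\varrho\to0$, uniformly in $z$, because $A$ is
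bounded and belongs to VMO.

Apply Lemma~\ref{const} to $v$ with $r=c\varrho$, where $c$ is a small constant.
For $N\ge1/c$ we get
\[
\Big(\varrho^{1-n}\int_{\Delta(z,c\varrho)}e_u(y,\varrho/N)^p\,dS_y\Big)^{1/p}
\le C\big(N^{\vartheta_p}+N^{n/2}\omega(\varrho)\big)\,e_u(z,\varrho).
\]
Raise this to the power $p$ and integrate over $z\in\Delta(x,r'+c\varrho)$.
Choose first $N$ large and then $r_1$ small. For $\varrho\le r$ and
$r'+2\varrho\le5r$ we obtain
\[
\|e_u(\cdot,\varrho/N)\|_{L_p(\Delta(x,r'))}
\le N^{\vartheta_p+\epsilon}\,\|e_u(\cdot,\varrho)\|_{L_p(\Delta(x,r'+\varrho))}.
\]
Iterate with $\varrho=r,\,r/N,\,r/N^2,\dots$. These radii add up to at most
$2r$, and $e_u(y,r)\lesssim e_u(x,5r)$ on $\Delta(x,3r)$. This proves the lemma
for $h=rN^{-j}$, and hence for all $h\le r$.
\end{proof}

\begin{lemma}\label{rh}
Let $1<p<\infty$ and $b+1/p>\vartheta_p$. Let $Q$ be a cube of side
$\ell\lesssim\operatorname{diam}\Omega$ with
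$\operatorname{dist}(Q,\partial\Omega)\lesssim\ell$. Then every null-solution
$u$ in the interior of $2Q$ satisfies
\[
\|\rho^b\nabla^mu\|_{L_p(\Omega\cap Q)}\lesssim
\ell^{\,b+n/p-n/2}\,\|\nabla^mu\|_{L_2(\Omega\cap2Q)} .
\]
\end{lemma}

\begin{proof}
Take $r=c\ell$ with $c$ small. The part of $\Omega\cap Q$ where $\rho>r/10$ is
handled by (B) if $p>2$, and by H\"older's inequality if $p\le2$. The rest is
covered by a bounded number of balls $B(x,r)$ with $x\in\partial\Omega$ and
$B(x,15r)\subset2Q$.

In such a ball, the same interior estimate gives, for $h\le r/10$,
\[
\int_{B(x,r)\cap\Omega\cap\{h/2<\rho\le h\}}|\nabla^mu|^p
\lesssim h\int_{\Delta(x,3r)}e_u(y,4h)^p\,dS_y .
\]
By Lemma~\ref{vmo}, the right-hand side is at most
$Chr^{n-1}(r/h)^{p(\vartheta_p+\epsilon)}e_u(x,15r)^p$. Multiply by $h^{bp}$ and
sum over dyadic $h$. The series converges if
$\epsilon<b+1/p-\vartheta_p$.
\end{proof}

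\section{Invertibility in a bounded Lipschitz domain}

\begin{theorem}\label{inv}
If \eqref{range} holds, then so does \eqref{iso}.
\end{theorem}

\begin{proof}
Condition \eqref{range} is invariant under $(s,p)\mapsto(1-s,p')$, which
corresponds to passing to the adjoint. So we may assume that $p\ge2$. Then
$\vartheta_{p'}=0$. Moreover $\vartheta_p<1-s$. This is clear if $p\le q$, and
otherwise
\[
\vartheta_p<(n-1)(1/2-1/p)\le1-s .
\]
Since $a+1/p=1-s$ and $-a+1/p'=s$, we can fix $\epsilon>0$ such that
Lemma~\ref{rh} applies both to $(p,b)=(p,a-\epsilon)$ and to
$(p',-a-\epsilon)$.

For $F=\{F_\alpha\}_{|\alpha|=m}\in L_2(\Omega)$, let
$U\in\mathring W^m_2(\Omega)$ solve $\cL U=\sum D^\alpha F_\alpha$, and put
$TF=\{D^\alpha U\}_{|\alpha|=m}$. The operator $T$ is bounded on $L_2$, and
$T^*$ is the corresponding operator for $\cL^*$. We claim that
\begin{equation}\label{T}
|\langle TF,G\rangle|\lesssim\|\rho^aF\|_{L_p(\Omega)}\|\rho^{-a}G\|_{L_{p'}(\Omega)},
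\qquad F,G\in C_0^\infty(\Omega).
\end{equation}

\medskip\noindent\emph{Step I: a partition of $\Omega\times\Omega$.}
We consider pairs $(Q,Q')$ of dyadic cubes which meet $\Omega$ and have the same
side $\ell$. Start with all pairs of one fixed side larger than
$\operatorname{diam}\Omega$, and apply the following rule.
\begin{itemize}
\item If the closures of $Q$ and $Q'$ are disjoint, stop and call the pair
\emph{far}.
\item If they meet and $\operatorname{dist}(Q,\partial\Omega)\ge10n\ell$, stop
and call the pair \emph{local}.
\item Otherwise, replace the pair by all pairs of children of $Q$ and $Q'$.
\end{itemize}
The resulting products $Q\times Q'$ tile $\Omega\times\Omega$, and only finitely
many of them meet the support of $G\otimes F$. Each cube occurs in a bounded
number of pairs. We have $\rho\sim\ell$ on the cubes of a local pair, and
$\rho\lesssim\ell$ on those of a far pair.

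\medskip\noindent\emph{Step II: local pairs.}
By (B) and the $L_2$ bound for $T$,
\[
\|T(F1_{Q'})\|_{L_p(Q)}\lesssim\|F\|_{L_p(Q')} .
\]
The weight is essentially constant on $Q\cup Q'$, and these cubes have bounded
overlap. By H\"older's inequality, the local pairs contribute at most a multiple
of the right-hand side of \eqref{T}.

\medskip\noindent\emph{Step III: far pairs.}
The interiors of $2Q$ and $2Q'$ are disjoint. Lemma~\ref{rh} gives
\[
\|\rho^{a-\epsilon}T(F1_{Q'})\|_{L_p(\Omega\cap Q)}\lesssim
\ell^{\,a-\epsilon+n/p-n/2}\,\|T(F1_{Q'})\|_{L_2(\Omega\cap2Q)} .
\]
For $\Psi\in L_2$ supported in $\Omega\cap2Q$, the same lemma for $\cL^*$ gives
\[
\|\rho^{-a-\epsilon}T^*\Psi\|_{L_{p'}(\Omega\cap Q')}\lesssim
\ell^{\,-a-\epsilon+n/p'-n/2}\,\|\Psi\|_{L_2}.
\]
By duality, the second inequality bounds the $L_2$-norm in the first. Therefore
\[
|\langle T(F1_{Q'}),G1_Q\rangle|\lesssim
\|(\rho/\ell)^\epsilon\rho^aF\|_{L_p(\Omega\cap Q')}\,
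\|(\rho/\ell)^\epsilon\rho^{-a}G\|_{L_{p'}(\Omega\cap Q)} .
\]
A point $X$ lies in a bounded number of these cubes of each side $\ell$, and
only for $\ell\gtrsim\rho(X)$. The sums of $(\rho(X)/\ell)^{\epsilon p}$ and of
$(\rho(X)/\ell)^{\epsilon p'}$ over such dyadic $\ell$ are bounded. H\"older's
inequality now completes the proof of \eqref{T}.

\medskip\noindent\emph{Step IV: conclusion.}
For $F\in C_0^\infty(\Omega)$, the solution $U$ has zero traces and, by
\eqref{T}, belongs to $W^{m,a}_p(\Omega)$. Hence $U\in V^{m,a}_p(\Omega)$. By
Hardy's inequality, $\|\rho^a\nabla^mU\|_{L_p}$ is an equivalent norm on this
space, and likewise for the dual indices. The Hahn--Banach theorem then shows
that every element of $V^{-m,a}_p(\Omega)$ has the form
$\sum D^\alpha F_\alpha$ with $\rho^aF\in L_p$. By density and \eqref{T}, the
operator in \eqref{iso} is onto.

The same argument applied to $T^*$ shows that
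$\cL^*:V^{m,-a}_{p'}(\Omega)\to V^{-m,-a}_{p'}(\Omega)$ is onto. So the operator
in \eqref{iso} is also one-to-one.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem~\ref{main}}

Theorem~\ref{inv} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is
immediate. Suppose now that (i) fails. Real elliptic operators are self-adjoint,
so by duality we may assume that
\[
s<(n-1)(1/p-1/2).
\]
In particular $p<2$ and $\vartheta_p=0$, so Lemma~\ref{rh} holds with $b=a$. We
show that uniqueness fails in $\Omega_0$ for some real elliptic operator.

Place the vertex at the origin, and let $K$ be the corresponding cone. We have
\[
\lambda_--m+a+n/p=(n-1)(1/p-1/2)-s>0 .
\]
Theorem~\ref{cone} therefore provides an operator $P(D)$ and a solution $u_-$
outside $K$ whose degree $\lambda$ satisfies
\begin{equation}\label{window}
m-a-n/p<\Real\lambda<m-n/2 .
\end{equation}

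Let $\psi\in C_0^\infty(\RR^n)$ equal $1$ near the origin and be supported in a
ball in which $\Omega_0$ coincides with $\RR^n\setminus K$. In $\Omega_0$, the
distribution $P(D)(\psi u_-)$ vanishes near the origin, so it belongs to
$W_2^{-m}(\Omega_0)$. Let $v\in\mathring W^m_2(\Omega_0)$ solve
$P(D)v=P(D)(\psi u_-)$, and set
\[
U=\psi u_--v .
\]
Then $P(D)U=0$ in $\Omega_0$, and the Dirichlet data of $U$ vanish on
$\partial\Omega_0\setminus\{0\}$. By the second inequality in \eqref{window},
$\nabla^mu_-$ is not square integrable near the origin. Hence $U\ne0$.

It remains to check that $\rho^a\nabla^mU\in L_p(\Omega_0)$. Away from the
origin $U$ is a null-solution, and Lemma~\ref{rh} applies to it. Near the origin
the lemma applies to $v$. It also applies to $u_-$ on a fixed small annulus, and
homogeneity then gives, for large $j$,
\[
\|\rho^a\nabla^mu_-\|_{L_p(\Omega_0\cap\{2^{-j-1}<|X|<2^{-j}\})}
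\lesssim2^{-j(\Real\lambda-m+a+n/p)} .
\]
These bounds are summable by the first inequality in \eqref{window}. Thus $U$ is
a nonzero solution in $W^{m,a}_p(\Omega_0)$ of \eqref{dir} with zero data, and
(iii) fails. \hfill$\Box$

\subsection{Proof of Theorem~\ref{lp}}

Let $K=\{X_n\ge h|X'|\}$. Since $\lambda_+-m+1=-(n-3)/2$, Theorem~\ref{cone}
provides an operator $P(D)$ and a solution $u_+$ outside $K$ whose degree
$\lambda$ satisfies
\begin{equation}\label{window2}
-\frac{n-2}2<\Real\lambda-m+1<-\frac{n-1}p .
\end{equation}
If $n\ge2m+2$, then $\lambda_+<0$, and we also arrange that $\Real\lambda<0$.

By \cite{ADN}, the restriction of $u_+$ to $\RR^n\setminus K$ is smooth up to
$\partial K\setminus\{0\}$. Its Dirichlet data vanish on $\partial K$. Hence its
data on $\partial\Omega$ are those of a function $\Phi\in C_0^\infty(\RR^n)$
which vanishes near the origin. By \eqref{window2}, $u_+\in W^m_2(\Omega)$, so
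$u_+$ is the variational solution with these data. It is unbounded when
$\Real\lambda<0$.

By homogeneity, $\cN(\nabla^{m-1}u_+)(X)\lesssim|X|^{\Real\lambda-m+1}$, and the
right-hand side is in $L_2(\partial\Omega)$. On the other hand,
$\nabla^{m-1}u_+$ is real analytic and not identically zero in the connected set
$\RR^n\setminus K$, so it does not vanish identically on any ball. For each unit
vector $\omega\in\partial K$ we therefore have
\[
\cN(\nabla^{m-1}u_+)(r\omega)\ge c(\omega)\,r^{\Real\lambda-m+1}
\]
for small $r$, with $c(\omega)>0$. By \eqref{window2},
$\cN(\nabla^{m-1}u_+)\notin L_p(\partial\Omega)$.

Suppose that some solution $U$ with the same data had
$\cN(\nabla^{m-1}U)\in L_p(\partial\Omega)\subset L_2(\partial\Omega)$.
Uniqueness for the $L_2$ Dirichlet problem \cite{PV1} would give $U=u_+$, a
contradiction. \hfill$\Box$

\subsection{Further remarks and the scope of the results}

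Theorem~\ref{main} shows exactly when the hypothesis on the normal in \cite{MMS}
is needed for Hermitian operators. For indices satisfying \eqref{range} it can
be dropped. For all other indices it cannot, and the admissible oscillation must
depend on the ellipticity constant. Indeed, $\Omega_0$ may be chosen smooth
except for one conical dent of arbitrarily small slope.

Our counterexamples change with $(s,p)$, and this cannot be avoided. For a fixed
domain and a fixed operator, the proof of Theorem~\ref{inv} only uses the
inequality $\vartheta_p<1-s$ and its dual. These hold in a region slightly
larger than \eqref{range}.

For the same reason, the results above concern the class of all real elliptic
operators and do not determine the optimal range for any one of them. In
particular, we do not decide whether the $L_p$ Dirichlet problem for $\Delta^2$
is solvable for $2\le p\le4$ in Lipschitz domains of every dimension.
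Theorem~\ref{lp} shows that, for $n\ge6$, a proof cannot rely only on the
operator being real, scalar and elliptic.

\end{document}
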